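\documentclass{amsart}
\usepackage{amssymb}

\title[Flat hyperdescent in $THH$ and $TC$]{Flat hyperdescent for topological
Hochschild homology and topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\on}{\mathbin{\mathrm{on}}}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
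\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conv}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@thm\makeatother

\begin{document}

\begin{abstract}
We prove that over a Noetherian scheme the localization sequences for
$THH$, $TR$, and $TC$ are sequences of hypercomplete fppf sheaves.  The
Mayer-Vietoris theorem of Blumberg and Mandell therefore extends from open
covers to arbitrary fppf hypercovers.  We prove the same hyperdescent
theorem for the exterior powers of the cotangent complex, which answers the
Noetherian, finitely presented case of a question of Bhatt, Morrow, and
Scholze.  We also prove fppf descent for the $THH$, $TR$, and $TC$ of linear
categories, with no Noetherian or connectivity hypothesis.
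\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Computations of topological Hochschild homology ($THH$) and topological
cyclic homology ($TC$) usually begin by replacing a scheme with simpler
schemes that cover it.  Blumberg and Mandell \cite[1.1]{BM} justified this
for open covers by proving the analogue of the Thomason-Trobaugh
localization theorem \cite{TT}.  For a quasi-compact semi-separated scheme
$X$ and a quasi-compact open subscheme $U$ with complement $Z$, they
construct a cofibration sequence
\[
F(X\on Z)\to F(X)\to F(U),\qquad F=THH,\ TR,\ TC,
\]
whose first term is $F$ of the category of perfect complexes supported on
$Z$.  They deduce the Mayer-Vietoris property, or equivalently Zariski
descent.

Later work strengthened the descent statement in two directions.  Clausen
and Mathew \cite[\S5.3]{CM}, extending results of Geisser and Hesselholt
\cite{GH}, proved hyperdescent for the \'etale topology, with coefficients
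in a linear category.  Bhatt, Morrow, and Scholze \cite[\S3]{BMS} proved
descent along the \v{C}ech nerve of any faithfully flat map of rings,
starting from Bhatt's theorem on the cotangent complex \cite{Bhatt}, and
Keenan \cite{Keenan} extended this to connective ring spectra.  Bhatt,
Morrow, and Scholze ask in \cite[Remark~3.2]{BMS} whether the cotangent
complex and its exterior powers also satisfy descent along flat
\emph{hypercovers}.  For quasisyntomic rings these complexes are uniformly
bounded, and hyperdescent follows formally from descent.  For general flat
covers, even of a point, they are unbounded, and that argument does not
apply.

In this paper we prove flat hyperdescent for schemes of finite type over a
Noetherian base, with no condition on the singularities or the
characteristic.

\begin{thm}\label{intloc}
Let $X$ be a Noetherian scheme, $U$ an open subscheme with complement $Z$,
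and $F$ one of $THH$, $TR$, or $TC$.  As $Y$ ranges over the $X$-schemes of
finite type,
\[
F(Y\on Z_{Y})\to F(Y)\to F(U_{Y})
\]
is a cofibration sequence of hypercomplete fppf sheaves.  In particular, for
every fppf hypercover $Y_{\bullet}$ of $X$ by schemes of finite type, the
maps
\[
F(X)\to \Tot F(Y_{\bullet})\qquad\text{and}\qquad
F(X\on Z)\to \Tot F(Y_{\bullet}\on Z_{Y_{\bullet}})
\]
are equivalences.
\end{thm}

Here the subscript $Y$ denotes the inverse image in $Y$.  Hypercovers may be
unbounded, and their matching maps need only be surjections of fppf sheaves.
The theorem identifies $THH(X)$ with the fppf hypercohomology of the
presheaf $THH(\sO)$; the Zariski version of this identification is
\cite[1.3]{BM}.  Theorem~\ref{thmcoeff} below allows coefficients in any
linear category whose $THH$ is locally bounded below.  The same argument
gives the following algebraic result.

\begin{thm}\label{intcot}
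Let $R$ be a commutative ring, $A$ a Noetherian $R$-algebra, and $i\geq 0$.
The functor $B\mapsto \Lambda^{i}L_{B/R}$ is a hypercomplete fppf sheaf on
finitely generated $A$-algebras.  In particular, for every fppf hypercover
$A\to B^{\bullet}$ by such algebras,
\[
\Lambda^{i}L_{A/R}\simeq \Tot \Lambda^{i}L_{B^{\bullet}/R}.
\]
\end{thm}

This answers the question of Bhatt, Morrow, and Scholze for finitely
presented hypercovers of Noetherian rings.  We do not settle it for
arbitrary fpqc hypercovers or over a non-Noetherian base.

The general localization theorem of \cite{BM} has no Noetherian or
connectivity hypothesis, and our last result proves fppf descent in that
generality.  For a small idempotent complete stable $\infty$-category $\aC$
with an action of $\Perf(X)$, which we call an \term{$X$-linear category},
write $\aC_{Y}=\aC\otimes_{\Perf(X)}\Perf(Y)$.

\begin{thm}\label{intcech}
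Let $X$ be a quasi-compact quasi-separated scheme, $\aC$ any $X$-linear
category, and $F$ one of $THH$, $TR$, or $TC$.  Then $Y\mapsto F(\aC_{Y})$
is an fppf sheaf on quasi-compact quasi-separated $X$-schemes.
\end{thm}

For arbitrary $\aC$, descent was known for \'etale covers \cite{CM}, and for
finite flat covers after rationalization or telescopic localization
\cite{CMNN}.  The arguments of \cite{BMS,Keenan} use connectivity in an
essential way, and Remark~\ref{remsharp} shows that Theorem~\ref{intcech}
is false for the fpqc topology.

The obstacle to hyperdescent can be described as follows.  A class in the
homotopy of the cotangent complex may die on a flat cover, and it then
reappears one degree higher at the next level of a hypercover.  We must show
that this cannot go on forever.  Avramov \cite{Avramov} proved that for a
flat local homomorphism, the connecting maps on the indecomposables of
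$\Tor$ vanish in every second degree.  In characteristic zero it follows
that at a point two consecutive connecting maps in Andr\'e-Quillen homology
compose to zero.  In characteristic $p$, Andr\'e-Quillen homology differs
from these indecomposables.  We show instead that every two connecting maps
gain three degrees of connectivity, while they shift degree by only two
(Theorem~\ref{thmconn}).  We then reduce the general problem to this
statement at a point.

Section~\ref{secreview} collects background on hypercovers and descendable
maps.  Section~\ref{secconn} proves the theorem on connecting maps, and
Section~\ref{secaug} deduces hyperdescent for augmented algebras over a
field.  Section~\ref{secgen} passes to a Noetherian base, and
Section~\ref{secappl} derives Theorems~\ref{intloc} and~\ref{intcot}.
Section~\ref{secunb} proves Theorem~\ref{intcech} and does not depend on the
hyperdescent results.

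\section{Review of hypercovers and descendable maps}\label{secreview}

This section fixes notation and states the results we use from the
literature.  We work with $\infty$-categories throughout.

\begin{conv}
Rings are commutative, and they are discrete unless we call them animated
(that is, simplicial).  Tensor products, exterior powers $\Lambda^{i}$, and
symmetric powers of complexes are derived.  An object is
\term{$n$-connective} if $\pi_{j}=0$ for $j<n$.  We write $\Tot$ for the
limit of a cosimplicial or semicosimplicial object and $\Tot_{m}$ for the
limit of its part in degrees $\leq m$.  Forgetting codegeneracies does not
change $\Tot$.  As in \cite{BM}, $TR$ and $TC$ are taken at a fixed prime.
\end{conv}

The following facts can be found in \cite{Illusie,Quillen} and
\cite[\S2]{BMS}.

\begin{prop}\label{propstd}
Let $A\to B$ be a map of rings.
\begin{enumerate}
\item A cofibration sequence $V'\to V\to V''$ of connective complexes gives
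a natural finite filtration of $\Lambda^{i}V$ with quotients
$\Lambda^{i-j}V'\otimes\Lambda^{j}V''$.
\item If $V$ is $c$-connective, $c\geq 0$, and $w\geq 1$, then
$\Lambda^{w}V$ is $c$-connective.  If $c\geq 2$, then $\Sym^{w}V$ is
$(c+2w-2)$-connective.
\item If $A$ is Noetherian and $B$ is finitely generated, then
$\Lambda^{i}L_{B/A}$ is represented by a non-negatively graded complex of
finite free $B$-modules.
\item Hochschild homology $HH(B/A)$ has a natural descending
$S^{1}$-equivariant filtration.  Its $j$-th stage is $j$-connective, and its
$j$-th quotient is $\Lambda^{j}L_{B/A}[j]$ with trivial action.  Ignoring
the action, the filtration is $B$-linear.
\end{enumerate}
\end{prop}

Now consider a site with fiber products.  Let $\aS$ be a class of covering
maps that contains the isomorphisms and is closed under composition and
under base change along maps in $\aS$.

\begin{defn}
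An \term{$\aS$-hypercover} of $X$ is an augmented semisimplicial object
$Y_{\bullet}\to X$ whose matching maps $Y_{n}\to M_{n}Y$ lie in $\aS$.  Here
$M_{0}Y=X$.
\end{defn}

Every presheaf of spectra $F$ has a hypercomplete sheafification
$F\to F^{\hyp}$, which is an isomorphism on homotopy sheaves.  A
hypercomplete sheaf satisfies descent along every augmented simplicial or
semisimplicial presheaf whose terms are coproducts of representables and
whose matching maps are local epimorphisms; see \cite{DHI} and
\cite[\S A.5]{SAG}.  For the converse we use the following form of an
argument of Dugger, Hollander, and Isaksen \cite[\S\S5--6]{DHI}.

\begin{lem}\label{lemdhi}
Let $G$ be the fiber of $F\to F^{\hyp}$ and let $X$ be an object of the
site.  Assume the following.
\begin{enumerate}
\item For every $Y\to X$ in $\aS$, each element of $\pi_{*}G(Y)$ vanishes
after pullback along some $Y'\to Y$ in $\aS$.
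\item Every $\aS$-hypercover of $X$ receives a map from an $\aS$-hypercover
of $X$ along which $F$ satisfies descent.
\end{enumerate}
Then $G(X)=0$.
\end{lem}

\begin{proof}
Take $g\in\pi_{d}G(X)$; after a shift we can assume $d=0$.  Let $P(Y)$ be
the space of paths in $\Omega^{\infty}G(Y)$ from $g|_{Y}$ to the base point.
We construct an $\aS$-hypercover $Y_{\bullet}$ and maps
$\Delta^{n}\to P(Y_{n})$ compatible with faces.  The data in degrees below
$n$ give a map $\partial\Delta^{n}\to P(M_{n}Y)$.  By~(1), this map extends
over $\Delta^{n}$ after pullback along some $Y_{n}\to M_{n}Y$ in $\aS$.  The
result is a null homotopy of $g$ in $\Tot G(Y_{\bullet})$.  By~(2), $g$ also
vanishes on a hypercover along which $F$, and hence $G$, satisfies descent.
Thus $g=0$.
\end{proof}

For affine schemes we write hypercovers as augmented semicosimplicial rings
$A\to B^{\bullet}$.  For a semisimplicial set $K$, let $B(K)$ be the colimit
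in $A$-algebras of the rings $B^{\dim\sigma}$ over the simplices $\sigma$ of
$K$.  The matching maps correspond to the \term{latching maps}
$B(\partial\Delta^{n})\to B^{n}$.  Attaching a simplex to $K$ changes $B(K)$
by a pushout of a latching map.  So if the latching maps are flat, then
every inclusion $K\subset K'$ induces a flat map $B(K)\to B(K')$, and $B(K)$
is also the colimit in animated $A$-algebras.

We will use flat hyperdescent for modules \cite[\S D.6.3]{SAG} in the
following form.  If the latching maps are faithfully flat and $N$ is a
bounded below complex of $A$-modules, then
\begin{equation}\label{eqqcoh}
N\simeq\Tot(N\otimes_{A}B^{\bullet}).
\end{equation}

Finally, a map $R\to S$ of commutative algebras in a presentably symmetric
monoidal stable $\infty$-category is \term{descendable} if $R$ lies in the
thick subcategory of $R$-modules generated by the $S$-modules.  This holds
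if the map has an $R$-linear retraction, or if $R$ has a finite filtration
whose quotients are $S$-modules.

\begin{prop}[Mathew {\cite[\S3]{Mathew}}]\label{propdesc}
Descendable maps are closed under composition and base change.  If $R\to S$
is descendable, then for every $R$-module $M$ the tower
$\Tot_{m}(M\otimes_{R}S^{\otimes_{R}(\bullet+1)})$ is pro-isomorphic to $M$.
For a descendable map of ring spectra, the kernel of $\pi_{*}R\to\pi_{*}S$
is a nilpotent ideal.  A faithfully flat finitely presented map of rings is
descendable.
\end{prop}

\section{The vanishing theorem for connecting maps}\label{secconn}

Fix a field $k$ of characteristic $p\geq 0$, and let $\aA$ be the
$\infty$-category of augmented animated $k$-algebras.  Its zero object is
$k$, its pushouts are tensor products, and its suspension is
$\Sigma U=k\otimes_{U}k$.  We write $\bar U$ for the augmentation ideal; the
functor $U\mapsto\bar U$ has left adjoint $\Sym$.  The functor
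\[
D(U)=L_{U/k}\otimes_{U}k
\]
preserves colimits, and $D(U)$ is $c$-connective whenever $\bar U$ is.

A \term{flat sequence} $R\to S\to R'$ consists of a flat map $R\to S$ of
discrete objects of $\aA$ and its cofiber $R'=k\otimes_{R}S$, which is again
discrete.  It has a connecting map $\delta\colon R'\to\Sigma R$.  We impose
no finiteness conditions.  The main result of this section is the following.

\begin{thm}\label{thmconn}
Let $R_{n-1}\to S_{n}\to R_{n}$ be flat sequences for $1\leq n\leq 2t$.  The
composite of their connecting maps
\[
D(R_{2t})\to D(R_{2t-1})[1]\to\dotsb\to D(R_{0})[2t]
\]
is zero on $\pi_{j}$ for all $j<3t$.
\end{thm}

We call a map $U\to U'$ in $\aA$ a \term{ghost} if it is zero on
$\pi_{*}\bar U$.  Since $k$ is a field, this is equivalent to the composite
$\Sym(\bar U)\to U\to U'$ being null in $\aA$.  The theorem rests on three
lemmas, which we prove below.

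\begin{lem}\label{lemtwo}
For flat sequences $R_{0}\to S_{1}\to R_{1}$ and $R_{1}\to S_{2}\to R_{2}$,
the composite $\Sigma R_{2}\to\Sigma^{2}R_{1}\to\Sigma^{3}R_{0}$ of the
suspended connecting maps is a ghost.
\end{lem}

\begin{lem}\label{lemsusp}
If $f\colon U\to U'$ is a ghost and $U$ is a suspension, then $\Sigma f$ is
a ghost.
\end{lem}

\begin{lem}\label{lemghost}
If $\bar U$ is $c$-connective with $c\geq 2$, then a composite of $t$ ghosts
with source $U$ factors through an object of $\aA$ whose augmentation ideal
is $(c+3t)$-connective.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmconn}]
By Lemmas~\ref{lemtwo} and~\ref{lemsusp}, each of the $t$ maps
\[
\Sigma^{2}R_{2t}\to\Sigma^{4}R_{2t-2}\to\dotsb\to\Sigma^{2t+2}R_{0}
\]
is a ghost.  The augmentation ideal of a double suspension is
$2$-connective.  By Lemma~\ref{lemghost}, $D$ of the composite factors
through a $(3t+2)$-connective complex.  Shifting down by two gives the
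result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemghost}]
The first ghost factors through $U_{1}=k\otimes_{\Sym(\bar U)}U$, and the
rest of the composite is then a composite of $t-1$ ghosts with source
$U_{1}$ (if $t>1$).  By induction it suffices to show that $\bar U_{1}$ is
$(c+3)$-connective.  The map $\Sym(\bar U)\to U$ is surjective on homotopy,
and it is bijective in degrees below $c+2$ by
Proposition~\ref{propstd}(2).  Its cofiber $C$ as a map of modules is
therefore $(c+3)$-connective, and so is
$\bar U_{1}\simeq k\otimes_{\Sym(\bar U)}C$.
\end{proof}

The other two lemmas use the structure of the homotopy of a suspension.  The
normalized chains of a simplicial commutative ring form a graded commutative
differential algebra in which odd elements square to zero and even elements
of positive degree have divided powers $\gamma_{j}$.  This structure passes
to homotopy groups and is natural \cite{Cartan,Richter}.  In particular, if
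$p>0$ then $x^{p}=0$ for $x$ of positive even degree.  We also recall that
$\gamma_{j}(ab)=0$ for $j\geq 2$ when $a$ and $b$ are odd.

For a positively graded vector space $E$, let $\Fr(E)$ be the graded
commutative algebra generated by $E$ subject to the following relations: odd
generators square to zero and, if $p>0$, even generators have zero $p$-th
power.  If $U$ is a suspension, then it is a cogroup in $\aA$, and so
$\pi_{*}U$ is a connected Hopf algebra whose coproduct $\Delta$ preserves
divided powers.  The next lemma is a case of the Hopf-Borel theorem
\cite[\S7]{MM}; we include a proof because our algebras need not be of
finite type.

\begin{lem}\label{lemfree}
Let $U$ be a suspension and $H$ a quotient Hopf algebra of $\pi_{*}U$.  If a
graded subspace $E\subset H$ maps isomorphically to the indecomposables of
$H$, then $\Fr(E)\to H$ is an isomorphism.  Moreover, the K\"unneth spectral
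sequence $\Tor^{\pi_{*}U}(k,k)\Rightarrow\pi_{*}\Sigma U$ degenerates.
\end{lem}

\begin{proof}
The map is surjective.  Suppose that $f$ is a nonzero element of least
degree in its kernel.  Choose a homogeneous basis of $E$, and let $x$ be a
basis element of largest degree that occurs in $f$.  Let $\lambda\colon H\to
k$ be the functional on indecomposables dual to $x$.  Then
$(\lambda\otimes 1)\Delta$ is a derivation of $H$ that sends $x$ to $1$ and
kills the other basis elements occurring in $f$.  So $\partial f/\partial x$
is in the kernel.  It is nonzero by the bounds on exponents in $\Fr(E)$, and
this contradicts the choice of $f$.

Now take $H=\pi_{*}U$.  A choice of cycles representing the basis of $E$
gives a multiplicative quasi-isomorphism from $H$, with zero differential,
to the normalized chains of $U$.  This implies the degeneration.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemsusp}]
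Let $P=\Sym(\bar U)$, which is the suspension of $\Sym(\bar U[-1])$.  By
Lemma~\ref{lemfree}, the surjection $\pi_{*}P\to\pi_{*}U$ has a
multiplicative section.  The map of K\"unneth spectral sequences
$\Tor^{\pi_{*}P}(k,k)\to\Tor^{\pi_{*}U}(k,k)$ is therefore surjective, and
its source degenerates.  It follows that $\pi_{*}\Sigma P\to\pi_{*}\Sigma U$
is surjective.  Since $P\to U'$ is null, so is $\Sigma P\to\Sigma U'$, and
$\Sigma f$ is a ghost.
\end{proof}

In what follows, some identifications in Puppe sequences hold only up to the
inversion automorphism of a suspension.  Inversion commutes with suspended
maps and does not affect any of our assertions, so we omit it.

For Noetherian local rings, the next lemma is a form of Avramov's theorem
\cite{Avramov}, and the use of a bounded Koszul complex comes from the proof
of that theorem.

\begin{lem}\label{lemparity}
Let $R\to S\to R'$ be a flat sequence.  Let $I$ be the kernel of the map
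from $H=\pi_{*}\Sigma R$ to $H'=\pi_{*}\Sigma S$.  Then $I$ is contained in
the ideal $J$ generated by the odd degree elements of $H$.
\end{lem}

\begin{proof}
We first show that every $x\in I$ of even degree satisfies $\gamma_{j}(x)=0$
for some $j$.  The Puppe sequence gives
\[
\Sigma S\simeq k\otimes_{R'}\Sigma R\simeq\colim_{\mathbf{a}}U_{\mathbf{a}},
\qquad U_{\mathbf{a}}=R'/(\mathbf{a})\otimes_{R'}\Sigma R,
\]
where $\mathbf{a}$ ranges over the finite subsets of $\bar R'$.  Let $K$ be
the Koszul complex of $R'$ on $\mathbf{a}$, regarded as an animated ring.
The map $\Sigma R\to K\otimes_{R'}\Sigma R$ has a module retraction, because
$\mathbf{a}$ maps to zero in $\pi_{0}\Sigma R=k$.  Since $R'$ is discrete,
$K$ has a finite Postnikov tower, and so $K\to R'/(\mathbf{a})$ is
descendable.  Hence $\Sigma R\to U_{\mathbf{a}}$ is descendable.

For some $\mathbf{a}$, the element $x$ and all of its positive divided
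powers vanish in $\pi_{*}U_{\mathbf{a}}$.  By Proposition~\ref{propdesc},
they generate a nilpotent ideal of $H$.  This proves the claim for $p=0$.
For $p>0$ it follows because
$\gamma_{1}(x)\gamma_{p}(x)\dotsm\gamma_{p^{m}}(x)$ is a unit multiple of
$\gamma_{1+p+\dotsb+p^{m}}(x)$.

Now suppose that $x$ is a homogeneous element of least degree in
$I\setminus J$.  Its degree is even and positive.  Let
$J_{2}=J\otimes H+H\otimes J$, the ideal of $H\otimes H$ generated by the
odd elements.  Then $\Delta(J)\subset J_{2}$, and the even part of $J_{2}$
is closed under positive divided powers.  Since $I$ is a Hopf ideal,
$\Delta x-x\otimes 1-1\otimes x$ lies in $I\otimes H+H\otimes I$.  It
involves only factors of degree less than that of $x$, and so it lies in
$J_{2}$.  Therefore
\[
\Delta\gamma_{j}(x)\equiv\sum_{a+b=j}\gamma_{a}(x)\otimes\gamma_{b}(x)
\pmod{J_{2}}.
\]
By the claim, there is a least $j$ with $\gamma_{j}(x)\in J$.  For this $j$,
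the left side is zero in $H/J\otimes H/J$, while the bihomogeneous component
$x\otimes\gamma_{j-1}(x)$ of the right side is not.  This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemtwo}]
We begin with a single flat sequence and keep the notation of
Lemma~\ref{lemparity}.  Choose a graded subspace $E\subset I$ that maps
isomorphically onto the image of $I$ in the indecomposables of $H$.  Even
elements of $J$ are decomposable, so $E$ is concentrated in odd degrees.
Lemma~\ref{lemfree}, applied to $H$ and to $H/I$, gives
$H=\Fr(E)\otimes H_{1}$ for a subalgebra $H_{1}$ that maps isomorphically to
$H/I$.  The connected Hopf algebra $H'$ is free over its Hopf subalgebra
$H/I$ \cite[4.4]{MM}.  It follows that
\begin{equation}\label{eqtor}
\Tor^{\Fr(E)}(k,k)\otimes H'=\Tor^{\Fr(E)}(k,H')\to\Tor^{H}(k,H')
\end{equation}
is surjective.  Since $\Fr(E)$ is exterior on odd generators,
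$\Tor^{\Fr(E)}(k,k)$ lies in even total degrees.

The subspace $E$ determines a map $\epsilon\colon\Sym(E)\to\Sigma R$ whose
composite to $\Sigma S$ is null.  A null homotopy gives a map
\[
\Sigma\Sym(E)\otimes\Sigma S\simeq k\otimes_{\Sym(E)}\Sigma S\to
k\otimes_{\Sigma R}\Sigma S\simeq\Sigma R'.
\]
The composite of this map with $\Sigma\delta\colon\Sigma R'\to\Sigma^{2}R$
is $\Sigma\epsilon$ on the first tensor factor and is null on the second.
The K\"unneth spectral sequence of $k\otimes_{\Sym(E)}\Sigma S$ degenerates
by Lemma~\ref{lemfree}, and \eqref{eqtor} factors through its $E^{2}$-term.
We conclude that
\begin{equation}\label{eqgen}
\pi_{\mathrm{even}}(\Sigma\Sym(E))\otimes\pi_{*}\Sigma S\to\pi_{*}\Sigma R'
\end{equation}
is surjective.  In particular, every odd element of $\pi_{*}\Sigma R'$ lies
in the ideal generated by the image of $\pi_{>0}\Sigma S$.  Thus
$\Sigma\delta$ is zero on homotopy in odd degrees.

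Now let $\delta_{1}$ and $\delta_{2}$ be the connecting maps of the two
given sequences, and take $\epsilon\colon\Sym(E)\to\Sigma R_{1}$ for the
second one.  Since $E$ is odd and $\Sigma\delta_{1}$ kills odd classes,
$\Sigma\delta_{1}\circ\epsilon$ is null.  Hence
$\Sigma^{2}\delta_{1}\circ\Sigma\delta_{2}$ is null on both $\Sigma\Sym(E)$
and $\Sigma S_{2}$.  It is a ghost by the surjectivity of~\eqref{eqgen}.
\end{proof}

\section{Hyperdescent for augmented algebras}\label{secaug}

In this section we turn Theorem~\ref{thmconn} into a hyperdescent theorem at
a point.  Let $\aP$ be the opposite of the category of countably generated
discrete augmented $k$-algebras, with the topology in which each flat map is
a cover.  We allow countably generated algebras because adding degeneracies
to a flat hypercover requires infinitely many generators.

\begin{thm}\label{thmaug}
For $e,r\geq 1$, the functor $\Phi(C)=\Lambda^{e}(D(C)^{\oplus r})$ is a
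hypercomplete sheaf on $\aP$.
\end{thm}

We will use the theorem through the following consequence.

\begin{cor}\label{coraug}
Let $k$ be algebraically closed, and let $k\to B^{\bullet}$ be an augmented
semicosimplicial ring whose latching maps are finite and faithfully flat.
Then
\[
\Tot\prod_{x\colon B^{\bullet}\to k}\Phi(B^{\bullet},x)=0.
\]
\end{cor}

\begin{proof}
For a finite $k$-algebra $B$, let $h_{B}$ be the presheaf on $\aP$ of all
$k$-algebra maps out of $B$.  It is the coproduct of the presheaves
represented by the augmented algebras $(B,x)$.  The functor $h$ takes finite
colimits to limits.  If $B\to B'$ is finite and faithfully flat, then
$h_{B'}\to h_{B}$ is a local epimorphism.  Indeed, given $B\to C$, the map
$C\to C\otimes_{B}B'$ is flat, and the augmentation of $C$ extends along it
because $k\otimes_{B}B'$ is a nonzero finite $k$-algebra.  Thus
$h_{B^{\bullet}}$ is a hypercover of the terminal object, and the
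totalization is $\Phi(k)=0$.
\end{proof}

We call a cosimplicial complex $V^{\bullet}$ over $k$ \term{negligible} if
its terms are connective and the tower $\{\pi_{d}\Tot_{m}V^{\bullet}\}_{m}$
is pro-zero for every $d$.  This implies $\Tot V^{\bullet}=0$.  Negligible
objects are closed under extensions.  Because each $\Tot_{m}V^{\bullet}$ is
bounded below, they are also closed under tensor product with a connective
complex.  Theorem~\ref{thmaug} follows from the next two lemmas, which we
prove at the end of the section.

\begin{lem}\label{lemcube}
If $B^{\bullet}$ is a cosimplicial discrete augmented $k$-algebra with flat
latching maps, then $D(B^{\bullet})$ is negligible.
\end{lem}

\begin{lem}\label{lemwedge}
If $V^{\bullet}$ is negligible and $a\geq 1$, then $\Lambda^{a}V^{\bullet}$
is negligible.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmaug}]
We apply Lemma~\ref{lemdhi} to the class $\aS$ of flat maps.  Condition~(1)
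holds by the definition of the topology.  For~(2), let $C\to B^{\bullet}$ be
an $\aS$-hypercover.  Write $uK$ for the semisimplicial set of all
simplices, degenerate or not, of a simplicial set $K$, and put
$\tilde B^{n}=B(u\Delta[n])$, where $\Delta[n]$ is the simplicial
$n$-simplex.  This is a cosimplicial countably generated augmented algebra,
and it receives a semicosimplicial map from $B^{\bullet}$.  Its latching
maps are flat, because $u$ preserves colimits and inclusions.

It remains to show that $\Phi$ satisfies descent along $\tilde B^{\bullet}$.
We have a cofibration sequence
\[
D(C)\to D(\tilde B^{\bullet})\to D(k\otimes_{C}\tilde B^{\bullet})
\]
whose last term is negligible by Lemma~\ref{lemcube}.  By
Proposition~\ref{propstd}(1) and Lemma~\ref{lemwedge}, the cofiber of
$\Phi(C)\to\Phi(\tilde B^{\bullet})$ has a finite filtration with negligible
quotients, so its totalization vanishes.
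\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemcube}]
Let $\Lambda\subset\partial\Delta^{n}$ be the union of the faces containing
the vertex $n$, and put
\[
R_{n}=k\otimes_{B(\partial\Delta^{n})}B^{n},\qquad
S_{n}=k\otimes_{B(\Lambda)}B^{n}.
\]
These are discrete.  Since $\partial\Delta^{n}$ is obtained from $\Lambda$
by attaching one $(n-1)$-simplex, we have
$k\otimes_{B(\Lambda)}B(\partial\Delta^{n})=R_{n-1}$.  So $R_{n-1}\to S_{n}$
is a base change of the $n$-th latching map, and $R_{n-1}\to S_{n}\to R_{n}$
is a flat sequence.

Let $V^{\bullet}=D(B^{\bullet})$, and consider the cube
$\sigma\mapsto V^{\sigma}$ indexed by the subsets of $[n]$, with
$V^{\emptyset}=0$.  The limit over nonempty subsets is
$\Tot_{n}V^{\bullet}$ \cite[1.2.4.17]{HA}, so the total cofiber of the cube
is $(\Tot_{n}V^{\bullet})[n]$.  Since $D$ preserves colimits, the total
cofiber is also $D(R_{n})$.  Regard the cube as a map from the face
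$n\notin\sigma$ to the face $n\in\sigma$.  The resulting cofibration
sequence of total cofibers is $D(R_{n-1})\to D(S_{n})\to D(R_{n})$.  Up to
shift and sign, its connecting map is therefore
$\Tot_{n}V^{\bullet}\to\Tot_{n-1}V^{\bullet}$.  By Theorem~\ref{thmconn},
\[
\pi_{d}\Tot_{m+2t}V^{\bullet}\to\pi_{d}\Tot_{m}V^{\bullet}
\]
is zero when $d+m+2t<3t$, that is, for all $t>d+m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemwedge}]
By the stable Dold-Kan correspondence \cite[1.2.4.1]{HA}, the functor taking
$V^{\bullet}$ to the tower $T_{m}=\Tot_{m}V^{\bullet}$ is an equivalence
from cosimplicial complexes to towers.  The term $V^{n}$ is a finite sum of
copies of $\operatorname{fib}(T_{m}\to T_{m-1})[m]$ for $m\leq n$.  In
particular, $V^{\bullet}$ is termwise connective exactly when each $T_{m}$
is $(-m)$-connective.  Since $k$ is a field, the tower $T$ is equivalent to
its tower of homotopy groups, and we regard it as a tower of graded vector
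spaces.

Fix $s$ and $d$, and choose $c\geq 0$ with $c>d+s$.  Define a quotient tower
$T'$ of $T$ by
\[
T'_{m}=\tau_{\leq c}T_{m}\quad(m\leq s),\qquad
T'_{m}=\operatorname{im}(T_{m}\to\tau_{\leq c}T_{s})\quad(m\geq s).
\]
It corresponds to a map $V^{\bullet}\to W^{\bullet}$ with $W^{\bullet}$
termwise connective.  For $n\leq s$ the fiber of $V^{n}\to W^{n}$ is
$c$-connective, and by Proposition~\ref{propstd} so is the fiber of
$\Lambda^{a}V^{n}\to\Lambda^{a}W^{n}$.  Hence
\[
\pi_{d}\Tot_{s}\Lambda^{a}V^{\bullet}\to
\pi_{d}\Tot_{s}\Lambda^{a}W^{\bullet}
\]
is injective.  It therefore suffices to show that $\Lambda^{a}W^{\bullet}$
is negligible.

Since $V^{\bullet}$ is negligible and $\tau_{\leq c}T_{s}$ occupies finitely
many degrees, $T'_{m}=0$ for large $m$.  So $T'$ has a finite filtration
whose quotients are towers concentrated at a single index $m$.  Such a
quotient corresponds to $T'_{m}[m]\otimes E_{m}^{\bullet}$, where
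$E_{m}^{\bullet}$ is the cosimplicial vector space whose normalized complex
is the identity map of $k$ in degrees $m$ and $m+1$.  Thus
$\Lambda^{a}W^{\bullet}$ has a finite filtration with quotients
\[
Q^{\bullet}=\bigotimes_{m}\Lambda^{a_{m}}(T'_{m}[m]\otimes E_{m}^{\bullet}),
\qquad \sum_{m}a_{m}=a.
\]
Each $E_{m}^{\bullet}$ is cosimplicially homotopy equivalent to zero.  The
cosimplicial group $\pi_{j}Q^{\bullet}$ is obtained from the family
$(E_{m}^{\bullet})_{m}$ by applying termwise a functor that sends zero to
zero, so it is acyclic.  The homotopy spectral sequence now shows that
$\Tot_{n+1}Q^{\bullet}\to\Tot_{n}Q^{\bullet}$ is zero on homotopy groups.
Thus $Q^{\bullet}$ is negligible.
\end{proof}

\section{The general hyperdescent theorem}\label{secgen}

We now prove the vanishing theorem from which Theorems~\ref{intloc}
and~\ref{intcot} follow.  Quasi-finite maps are understood to be of finite
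type.

\begin{thm}\label{thmgen}
Let $A$ be a Noetherian ring, and let $A\to B^{\bullet}$ be an augmented
semicosimplicial ring whose latching maps are quasi-finite and faithfully
flat.  For $i\geq 1$ and every bounded below complex $N$ of $A$-modules,
\[
\Tot(\Lambda^{i}L_{B^{\bullet}/A}\otimes_{A}N)=0.
\]
\end{thm}

Tensoring with a connective complex commutes with the limit of the Postnikov
tower of $N$, so we can assume that $N$ is a module.  We treat an
algebraically closed field first, then finite hypercovers, and then the
general case.

\begin{lem}\label{lemfield}
If $A=k$ is an algebraically closed field, then
$\Tot\Lambda^{i}L_{B^{\bullet}/k}=0$.
\end{lem}

\begin{proof}
Here all the rings $B^{n}$ are finite over $k$.  For a finite $k$-algebra
$B$, the map $B\to B_{\red}=\prod_{x}k$ has nilpotent kernel and so is
descendable.  Thus, naturally in $B$,
\[
\Lambda^{i}L_{B/k}\simeq\lim_{[j]\in\Delta}F_{j}(B),\qquad
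F_{j}(B)=\Lambda^{i}L_{B/k}\otimes_{B}B_{\red}^{\otimes_{B}(j+1)}.
\]
Since limits commute with one another, it suffices to show that
$\Tot F_{j}(B^{\bullet})=0$ for each $j$.  We have a natural equivalence
\[
F_{j}(B)\simeq\prod_{x\colon B\to k}
\Lambda^{i}D(B,x)\otimes(\Sigma(B,x))^{\otimes j}.
\]
By Proposition~\ref{propstd}(4), $\Sigma(B,x)\simeq HH(B/k)\otimes_{B}k$ has
a natural filtration of increasing connectivity with quotients
$\Lambda^{a}D(B,x)[a]$.  So $F_{j}$ has a complete filtration whose
quotients are finite sums of shifts of the functors
\[
B\mapsto\prod_{x}\Lambda^{i}D(B,x)\otimes\Lambda^{a_{1}}D(B,x)\otimes
\dotsb\otimes\Lambda^{a_{j}}D(B,x).
\]
Each of these is a natural summand of
$\prod_{x}\Lambda^{e}(D(B,x)^{\oplus(j+1)})$ for
$e=i+a_{1}+\dotsb+a_{j}\geq 1$.  Now apply Corollary~\ref{coraug}.
\end{proof}

\begin{lem}\label{lemfinite}
Theorem~\ref{thmgen} holds when the latching maps are finite.
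\end{lem}

\begin{proof}
Let $P_{m}=\Tot_{m}\Lambda^{i}L_{B^{\bullet}/A}$.  We must show that
$\lim_{m}(P_{m}\otimes_{A}N)=0$.  Each $B^{n}$ is finite over $A$, so by
Proposition~\ref{propstd}(3), $P_{m}$ is represented by a bounded below
complex of finite free $A$-modules.  For a complex $M$ put
\[
G^{d}(M)=\colim_{m}\Hom_{\mathrm{D}(A)}(P_{m},M[d]).
\]
This is a cohomological functor, and it commutes with filtered colimits of
modules.  We claim that it vanishes on all modules.

Let $\fp$ be a prime and $k$ an algebraic closure of its residue field
$\kappa(\fp)$.  By flat base change and Lemma~\ref{lemfield},
$\lim_{m}(P_{m}\otimes_{A}k)=0$.  The vector spaces
$\pi_{d}(P_{m}\otimes_{A}k)$ are finite dimensional, so for each $d$ they
form a pro-zero tower.  Dualizing gives $G^{*}(\kappa(\fp))=0$.  If the
claim fails, choose $\fp$ maximal with $G^{*}(A/\fp)\neq 0$.  The cokernel
of $A/\fp\to\kappa(\fp)$ is a filtered union of finite extensions of modules
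$A/\mathfrak{q}$ with $\mathfrak{q}\supsetneq\fp$, so $G^{*}$ vanishes on
it.  Then $G^{*}(A/\fp)=0$, a contradiction.

It follows that $G^{*}$ vanishes on bounded complexes, and in particular on
$\tau_{\leq d}P_{s}$.  So for large $m$ the map $P_{m}\to P_{s}$ factors
through $\tau_{>d}P_{s}$, and it induces zero on $\pi_{d}(-\otimes_{A}N)$.
The towers $\pi_{d}(P_{m}\otimes_{A}N)$ are thus pro-zero.
\end{proof}

The last step uses the Godement resolution for the \'etale topology, as in
Thomason's construction of hypercohomology \cite[\S1]{Thomason}.

\begin{proof}[Proof of Theorem~\ref{thmgen}]
Let $X=\Spec A$.  Choose an algebraically closed geometric point $x$ over
each point of $X$, and let $A_{x}$ be the strict henselization at $x$, a
Noetherian ring.  For a quasi-finite flat map $f\colon Y=\Spec B\to X$, we
use as geometric points of $Y$ all lifts $y$ of the points $x$.  Let
\[
B_{x}=\prod_{y\mapsto x}\sO^{\mathrm{sh}}_{Y,y}.
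\]
This is the direct factor of $B\otimes_{A}A_{x}$ that is finite over $A_{x}$
and contains the closed fiber \cite[18.5.11]{EGA}.  The functor
$B\mapsto B_{x}$ preserves pushouts and faithfully flat maps.  Hence
$A_{x}\to B^{\bullet}_{x}$ satisfies the hypothesis of
Lemma~\ref{lemfinite}.

Let $T_{Y}\sM=\prod_{y}y_{*}\sM_{y}$ be the Godement monad on \'etale
sheaves of $\sO_{Y}$-modules.  There are natural maps
$f^{*}T_{X}\to T_{Y}f^{*}$, and likewise for maps between such $Y$,
compatible with composition.  We claim that $f^{*}T_{X}\to T_{Y}f^{*}$ is an
isomorphism.  This is clear for $f$ \'etale.  For $f$ finite and flat,
$f_{*}$ is conservative and commutes with the Godement monads, and
$f_{*}f^{*}$ is tensor product with the vector bundle $f_{*}\sO_{Y}$, which
commutes with $T_{X}$.  The general case follows, because \'etale locally on
$Y$ the map $f$ is a finite flat map followed by an \'etale map
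\cite[18.12.1]{EGA}.

Put $\Gamma^{j}(B)=\Gamma(Y,T_{Y}^{j+1}f^{*}N)$, where we identify modules
with quasi-coherent sheaves.  This is a cosimplicial $B$-module, natural in
$B$.  By the claim,
\[
\Gamma^{j}(B)=\prod_{x}B_{x}\otimes_{A_{x}}N^{j}_{x},\qquad
N^{j}_{x}=(T_{X}^{j}N)_{x},
\]
where the $A_{x}$-module $N^{j}_{x}$ does not depend on $B$.

Let $K=\Lambda^{i}L_{B/A}$, represented by a complex of finite free
$B$-modules.  The functor $\Gamma(Y,T_{Y}^{j+1}-)$ is exact, so
$\pi_{d}(K\otimes_{B}\Gamma^{\bullet}(B))$ is the Godement complex of the
module $\pi_{d}(K\otimes_{A}N)$.  This complex is a resolution, since
quasi-coherent sheaves on an affine scheme have no higher \'etale
cohomology.  We obtain equivalences, natural in $B$,
\[
K\otimes_{A}N\simeq\lim_{[j]\in\Delta}K\otimes_{B}\Gamma^{j}(B),\qquad
K\otimes_{B}\Gamma^{j}(B)\simeq
\prod_{x}\Lambda^{i}L_{B_{x}/A_{x}}\otimes_{A_{x}}N^{j}_{x}.
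\]
Substitute $B^{\bullet}$ for $B$.  For fixed $j$ and $x$, the totalization
of the factor on the right is zero by Lemma~\ref{lemfinite}.  The theorem
follows by interchanging limits.
\end{proof}

\section{Applications of the general hyperdescent theorem}\label{secappl}

In this section, $\aS$ denotes the class of quasi-finite faithfully flat
maps of affine schemes.  Every fppf cover of an affine scheme is refined by
a finite family whose disjoint union lies in $\aS$ \cite[17.16.2]{EGA}.  So
condition~(1) of Lemma~\ref{lemdhi} holds on affine schemes for any presheaf
that takes finite disjoint unions to products, and we only need to check
descent along $\aS$-hypercovers.  Given Theorem~\ref{thmgen}, we do this
with the filtrations used for \v{C}ech nerves in \cite[\S3]{BMS}.

\begin{proof}[Proof of Theorem~\ref{intcot}]
Every finitely generated $A$-algebra is Noetherian, so it suffices to treat
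an $\aS$-hypercover $B^{\bullet}$ of $A$ itself.  The transitivity sequence
gives a finite filtration of $\Lambda^{i}L_{B^{\bullet}/R}$ with quotients
$\Lambda^{i-j}L_{A/R}\otimes_{A}\Lambda^{j}L_{B^{\bullet}/A}$.  The
totalization is zero for $j\geq 1$ by Theorem~\ref{thmgen}, and it is
$\Lambda^{i}L_{A/R}$ for $j=0$ by~\eqref{eqqcoh}.
\end{proof}

For an $A$-linear category $\aC$ and an $A$-algebra $B$, there is a natural
equivalence of spectra with $S^{1}$-action
\begin{equation}\label{eqkunneth}
THH(\aC)\otimes_{THH(A)}THH(B)\simeq THH(\aC_{B}).
\end{equation}
The map comes from the symmetric monoidal structure of $THH$ \cite{BGT}.  It
is an equivalence for the perfect modules over an associative $A$-algebra
spectrum by inspection of the cyclic bar construction, and every $\aC$ is a
filtered colimit of such categories; compare \cite[\S5.3]{CM}.  We also use
the natural cofibration sequences \cite[2.2]{HM}
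\begin{equation}\label{eqfund}
THH(\aC)_{hC_{p^{n}}}\to THH(\aC)^{C_{p^{n}}}\to THH(\aC)^{C_{p^{n-1}}}.
\end{equation}
Since $TR$ and $TC$ are limits of these fixed point spectra, descent for the
homotopy orbits implies descent for $TR$ and $TC$.

\begin{thm}\label{thmcoeff}
Let $X$ be a Noetherian scheme and $\aC$ an $X$-linear category such that
$THH(\aC_{V})$ is bounded below for each affine open $V\subset X$.  Let $F$
be $THH$, $TR$, $TC$, or $THH(-)_{hH}$ for a closed subgroup $H$ of $S^{1}$.
Then $Y\mapsto F(\aC_{Y})$ is a hypercomplete fppf sheaf on $X$-schemes of
finite type.
\end{thm}

\begin{proof}
By~\eqref{eqfund}, it suffices to treat $F=THH(-)_{hH}$.  The presheaf is a
Zariski sheaf by the localization theorem \cite{BM}, and hence so is the
fiber $G$ of the map to its hypercomplete sheafification.  By Mayer-Vietoris
induction, it suffices to show that $G(\Spec A)=0$ when $\Spec A$ maps into
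an affine open of $X$.  In this case $M=THH(\aC_{A})$ is bounded below
by~\eqref{eqkunneth}.  By Lemma~\ref{lemdhi}, we need to show that
\[
M_{hH}\to\Tot\bigl((M\otimes_{THH(A)}THH(B^{\bullet}))_{hH}\bigr)
\]
is an equivalence for every $\aS$-hypercover $A\to B^{\bullet}$.

We prove this for all bounded below $THH(A)$-modules $M$ in spectra with
$S^{1}$-action.  Base change and homotopy orbits preserve connectivity, so
both sides commute with the limit of the Postnikov tower of $M$.  We can
therefore assume that $M$ is a discrete $A$-module, with trivial action.
Then
\[
M\otimes_{THH(A)}THH(B^{\bullet})\simeq M\otimes_{A}HH(B^{\bullet}/A).
\]
The filtration of Proposition~\ref{propstd}(4) has increasing connectivity,
so it induces a complete filtration on homotopy orbits.  The quotients are
$N\otimes_{A}\Lambda^{j}L_{B^{\bullet}/A}[j]$, where
$N=M\otimes BH_{+}=M_{hH}$ is connective.  The totalization is zero for
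$j\geq 1$ by Theorem~\ref{thmgen}, and it is $N$ for $j=0$
by~\eqref{eqqcoh}.
\end{proof}

Taking limits and using the norm sequence, we get the same conclusion for
$TC^{-}=THH^{hS^{1}}$ and $TP=THH^{tS^{1}}$.

\begin{proof}[Proof of Theorem~\ref{intloc}]
The cofibration sequence is the one given by the localization theorem of
\cite{BM}.  Its terms are $F(\aC_{Y})$ for $\aC=\Perf(X\on Z)$, $\Perf(X)$,
and $\Perf(U)$.  For an affine open $V$, the spectrum $THH(V)$ is
connective, and $THH(U\cap V)$ is a finite limit of connective spectra.  So
these spectra and the fiber of the map between them are bounded below, and
Theorem~\ref{thmcoeff} applies to all three categories.
\end{proof}

\section{$THH$ and $TC$ of arbitrary linear categories}\label{secunb}

When $THH(\aC)$ is not bounded below, we cannot argue by induction up its
Postnikov tower.  We use the following theorem instead.  Group actions in
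this section are Borel actions.

\begin{thm}\label{thmdesc}
Let $A\to B$ be a faithfully flat finitely presented map of rings, and let
$H$ be a finite subgroup of $S^{1}$.  Then $THH(A)\to THH(B)$ is descendable
as a map of commutative algebras in spectra with $H$-action.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{intcech}]
The presheaves in question are Zariski sheaves by the localization theorem.
So it suffices to prove descent along the \v{C}ech nerve $B^{\bullet}$ of a
map $A\to B$ as in Theorem~\ref{thmdesc}, with $\Spec A$ an $X$-scheme.
Since $THH$ preserves pushouts of commutative ring spectra,
$THH(B^{\bullet})$ is the \v{C}ech nerve of $THH(A)\to THH(B)$.
By~\eqref{eqkunneth} and Proposition~\ref{propdesc}, the tower
$\Tot_{m}THH(\aC_{B^{\bullet}})$ is $H$-equivariantly pro-isomorphic to
$THH(\aC_{A})$.  This persists after applying the exact functor $(-)_{hH}$.
Now use~\eqref{eqfund}.
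\end{proof}

The proof of Theorem~\ref{thmdesc} is an equivariant version of the Koszul
argument in Lemma~\ref{lemparity}.  For a spectrum $M$, write
$NM=M^{\otimes H}$ with the permutation action.  For a commutative ring
spectrum $R$, this gives a symmetric monoidal functor from $R$-modules to
equivariant $NR$-modules.  A finite filtration of $M$ induces a finite
filtration of $NM$ with associated graded $N(\operatorname{gr}M)$.  This has
two standard consequences.  First, $N$ preserves descendable maps.  Second,
$N$ becomes exact in the quotient by the thick subcategory generated by the
modules induced from proper subgroups, because the mixed terms of
$N(\operatorname{gr}M)$ are induced; compare \cite[III.1.1]{NS}.

\begin{proof}[Proof of Theorem~\ref{thmdesc}]
Let $\aI$ be the thick subcategory of $H$-equivariant $THH(A)$-modules
generated by the $THH(B)$-modules.  It is a tensor ideal.  By induction on
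the order of $H$, it contains all modules induced from proper subgroups.
The inclusion $H\subset S^{1}$ gives a map $NA\to THH(A)$.  Put
\[
T=THH(A)\otimes_{NA}NB.
\]
Since $A\to B$ is descendable, so is $THH(A)\to T$.  It therefore suffices
to show that $T\in\aI$.

Let $C=B\otimes_{A}B$.  The circle is obtained from $H$ by attaching one
free cell $H\times D^{1}$, and $THH$ of a commutative ring is its tensor
with the circle.  Hence
\[
THH(B)\simeq T\otimes_{NC}NB.
\]
Here $NC\to NB$ is induced by multiplication.  The two maps $NB\to NC\to T$
correspond to the two ends of the cell, and they differ by the automorphism
of $NB$ given by translation by a generator of $H$.

Choose algebra generators $b_{1},\dotsc,b_{r}$ of $B$ over $A$.  The
elements $c_{i}=b_{i}\otimes 1-1\otimes b_{i}$ generate the kernel of
$C\to B$.  Let $K$ be the Koszul complex of $C$ on these elements.  By
flatness $C$ is discrete, so $K$ has a finite filtration whose quotients are
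$B$-modules.  It follows that $T\otimes_{NC}NK$ has a finite filtration
whose quotients are $THH(B)$-modules, and so it lies in $\aI$.

Now work in the quotient of the category of equivariant $T$-modules by the
thick ideal generated by the induced modules.  There the functor
$\nu(M)=T\otimes_{NC}NM$ is exact and symmetric monoidal.  Translation is a
natural automorphism of $N$ that is the identity on the unit, so it fixes
the class $N(b)\in\pi_{0}(NB)^{hH}$ for every $b\in B$.  Thus
$\nu(b_{i}\otimes 1)=\nu(1\otimes b_{i})$ as endomorphisms of $T$, and
$\nu(c_{i})=0$ by additivity.  Therefore
$\nu(K)\simeq(T\oplus T[1])^{\otimes r}$ has $T$ as a retract.  Since $\aI$
contains $T\otimes_{NC}NK$ and the induced modules, it contains $T$.
\end{proof}

\begin{rem}\label{remsharp}
Finite presentation cannot be omitted from Theorem~\ref{intcech}.  Let
$A=\mathbb{F}_{p}[t_{1},t_{2},\dotsc]$ and $B=A^{1/p}$.  Let $R$ be the
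trivial square-zero extension of the sphere spectrum by
$W=\bigoplus_{j\in\mathbb{Z}}S^{j}$, and let $\aC=\Perf(A\otimes R)$.  Then
$THH(A)\otimes W$ is a retract of $THH(\aC)$.  Write $I$ for the fiber of
$THH(A)\to THH(B)$, and take its tensor powers over $THH(A)$.  Descent for
$THH(\aC)$ along $A\to B$ would give $\lim_{m}(I^{\otimes m}\otimes W)=0$.
The tower of countable groups $\bigoplus_{j}\pi_{j}I^{\otimes m}$ would then
have vanishing $\lim$ and $\lim^{1}$, and so would be pro-zero \cite{Gray}.
But each $dt_{i}$ vanishes in $\pi_{1}THH(B)=\Omega^{1}_{B}$.  So for every
$m$, the nonzero class $dt_{1}\dotsm dt_{m}\in\pi_{m}THH(A)$ lifts to
$\pi_{m}I^{\otimes m}$, and the tower is not pro-zero.
\end{rem}

\end{document}
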